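\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Foliated cycles without transverse regularity]{Self-intersection of Foliated Cycles without Transverse Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

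\begin{document}

\begin{abstract}
We prove that a diffuse foliated cycle directed by a lamination of codimension one in a compact complex manifold has zero self-intersection. Neither transverse regularity nor a K\"ahler metric is needed. In particular, $\pr^2$ carries no diffuse uniformly laminar closed current, which answers a question of Dujardin. In arbitrary codimension we prove the vanishing for transversally quasiconformal laminations of compact K\"ahler manifolds. We also show that without a regularity assumption it fails, on projective manifolds, in every codimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact complex manifold $X$ of dimension $n=p+q$ and an embedded lamination $\Lam$ of dimension $q$ and codimension $p$, that is, a compact subset of $X$ which is locally a union of disjoint holomorphic graphs over a polydisc of $\C^q$. Integration along the leaves against a holonomy invariant transverse measure defines a positive closed current $T$, called a foliated cycle. It is diffuse when the measure has no atoms. Since distinct plaques do not meet, one expects the class $\{T\}$ of a diffuse foliated cycle to have square zero.

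This has been established under various regularity assumptions. Camacho, Lins Neto and Sad \cite{CLS} treated minimal sets of holomorphic foliations of $\pr^2$. Hurder and Mitsumatsu \cite{HM} treated transversally smooth foliations; see also \cite{MP}. Dujardin \cite{Du04} proved that $T\wedge T=0$ on a surface whenever pluripotential theory defines this product. Forn\ae ss and Sibony \cite{FS} dealt with transversally Lipschitz laminations of $\pr^2$. Finally, Kaufmann \cite[Theorem 1.1]{K} used the densities of Dinh and Sibony \cite{DS} to prove $\{T\}\smallsmile\{T\}=0$ for transversally Lipschitz laminations of any dimension in compact K\"ahler manifolds.

However, the holonomy of a lamination is in general only H\"older continuous when $p=1$, and only continuous when $p>1$. Our main theorem removes all assumptions in codimension one and weakens them in the other codimensions.

\begin{theorem}\label{thm:main}
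Let $\Lam$ be an embedded lamination of codimension $p$ in a compact complex manifold $X$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $p=1$;
\item[(b)] $\Lam$ is transversally Lipschitz;
\item[(c)] $\Lam$ is transversally quasiconformal and $X$ is K\"ahler.
\end{enumerate}
Let $S$ and $T$ be foliated cycles directed by $\Lam$, with $T$ diffuse. Then $\{S\}\smallsmile\{T\}=0$ in $H^{4p}(X,\R)$. In particular, $\{T\}\smallsmile\{T\}=0$.
\end{theorem}

Quasiconformality (Definition \ref{def:qc}) constrains only the ratios of distances between plaques, so each of (b) and (c) contains Kaufmann's theorem. Case (a) has the following consequence.

\begin{corollary}\label{cor:main}
Let $\Lam$ be an embedded lamination of codimension one in $\pr^n$, $n\ge2$. Every non-zero foliated cycle directed by $\Lam$ is a multiple of the current of integration along a compact leaf. In particular, there is no non-zero diffuse uniformly laminar closed current on $\pr^2$.
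\end{corollary}

The last assertion answers Question 1.4 in Dujardin's survey \cite{Du22}. It is natural to hope that the vanishing holds for all laminations. Our second theorem shows that it does not.

\begin{theorem}\label{thm:example}
For all $q\ge p\ge3$ there are a projective manifold $X$ of dimension $p+q$, an embedded lamination of dimension $q$ in $X$, and a diffuse foliated cycle $T$ directed by it, such that $\{T\}\smallsmile\{T\}\neq0$. For $p=q=3$ one can take $X=M^3\times\pr^3$, where $M$ is a curve of genus three.
\end{theorem}

When $q<p$ the square vanishes for degree reasons. Thus the question for arbitrary laminations is decided except when $q\ge p=2$, a case that we do not settle. See Remark \ref{rmk:def} for a comment on the definition of an embedded lamination.

To prove Theorem \ref{thm:main} we pair $S\otimes T$ with a Thom form of the diagonal, in the spirit of \cite{HM,MP}. The usual difficulty is that, for $p=1$, a displacement of fixed size $\varepsilon$ can create about $\log(1/\varepsilon)$ intersections between two plaques; compare \cite{FS}. We therefore let the width of the Thom form vary: at each point it is comparable to the radius of the transverse ball of mass $\delta$. At this scale each relevant pair of plaques contributes a bounded amount on average, so the intersection number is $O(\delta)$. The lamination of Theorem \ref{thm:example} is the union of two laminations that share exactly one leaf. That leaf is compact and carries no mass, yet the two cycles have positive intersection number.

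Section \ref{sec:prelim} contains the definitions and Section \ref{sec:thom} recalls Thom forms. Theorems \ref{thm:main} and \ref{thm:example} are proved in Sections \ref{sec:proof} and \ref{sec:example}, which are independent of each other. Applications are given in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Laminations}
Write $\D^q_t$ for the polydisc of radius $t$, and $\D^q=\D^q_1$. A \emph{flow box} consists of a holomorphic chart of $X$ with values in $\C^q\times\C^p$, a compact set $K\subset\C^p$, and pairwise disjoint graphs
\[
L_a=\{(z,h_a(z)):z\in\D^q\},\qquad a\in K,
\]
contained in the chart and called \emph{plaques}. Here $h_a$ is holomorphic, depends continuously on $a$, and $h_a(0)=a$. An \emph{embedded lamination} is a compact set $\Sigma\subset X$ with a collection of flow boxes whose plaques lie in $\Sigma$. We require that each point of $\Sigma$ have a neighborhood in $\Sigma$ covered by the plaques of one box, and that the intersection of two plaques be open in both.

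\begin{remark}\label{rmk:def}
This is the description given in the introduction and in Lemma 2.1 of \cite{K}, and it is the one used in the proofs there. The formal definition in \cite[\S2.1]{K} asks in addition that the charts extend to leafwise holomorphic homeomorphisms onto open subsets of $X$. Theorem \ref{thm:main} does not need this extension property, and we do not claim it for the examples of Theorem \ref{thm:example}.
\end{remark}

\begin{definition}\label{def:qc}
A lamination is \emph{transversally Lipschitz} if it is covered by flow boxes in which $H^{-1}|b-a|\le|h_b-h_a|\le H|b-a|$ for some constant $H$. It is \emph{transversally quasiconformal} if it is covered by flow boxes in which, for some constant $H$ and all $a,b,c,z,z'$,
\begin{equation}\label{eq:qc}
|h_b(z)-h_a(z)|\le|h_c(z)-h_a(z)|\ \Longrightarrow\ |h_b(z')-h_a(z')|\le H|h_c(z')-h_a(z')|.
\end{equation}
\end{definition}

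The first property implies the second. The next observation is the one behind the $\lambda$-lemma of \cite{MSS}.

\begin{lemma}\label{lem:schottky}
Every lamination of codimension one is transversally quasiconformal.
\end{lemma}

\begin{proof}
For distinct $a,b,c$, the holomorphic function $(h_b-h_a)/(h_c-h_a)$ omits $0$ and $1$. By Schottky's theorem, if its modulus is at most $1$ at one point of $\D^q_{1/2}$, then it is bounded on $\D^q_{1/2}$ by an absolute constant.
\end{proof}

\subsection{Foliated cycles}
A \emph{foliated cycle} is a current given locally by $T=\int[L_a]\,d\mu(a)$, where the finite positive measures $\mu$ correspond to each other under changes of flow box. It is \emph{diffuse} if they have no atoms. Its support is a union of leaves. Atoms can occur only on compact leaves (see \cite[Remark 2.5]{K}), so every foliated cycle has the form
\begin{equation}\label{eq:decomp}
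T=T_0+\sum_jc_j[N_j],
\end{equation}
where $T_0$ is diffuse, the $N_j$ are distinct compact leaves, and the series converges in mass.

Call a form along the leaves \emph{tame} if it is Borel, smooth on each leaf, and bounded together with each of its leafwise derivatives. A foliated cycle acts on tame forms, and
\begin{equation}\label{eq:stokes}
\langle T,d\Xi\rangle=0\quad\text{for every tame form $\Xi$ of degree $2q-1$.}
\end{equation}
This follows from a partition of unity and Stokes' formula on each plaque. No transverse continuity is needed.

\begin{example}[Suspensions]\label{ex:susp}
Let $B=\widetilde B/G$ be a compact complex manifold with universal cover $\widetilde B$, and let $Z$ be a compact complex manifold. Let $\mathcal F$ be a family of holomorphic maps $\widetilde B\to Z$ which is compact for locally uniform convergence and invariant under composition with $G$. If distinct members of $\mathcal F$ have disjoint graphs, these graphs define an embedded lamination in $B\times Z$. A finite $G$-invariant measure on $\mathcal F$ without atoms defines a diffuse foliated cycle.
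\end{example}

\section{Thom forms}\label{sec:thom}

We use the Thom form of Mathai and Quillen, in its version with compact support in the fibers.

\begin{theorem}[\cite{MQ}]\label{thm:MQ}
To a section $\sigma$ of a Hermitian vector bundle of rank $n$ with a unitary connection $\nabla$ one can associate a closed $2n$-form $\Theta(\sigma,\nabla)$, compatibly with pull-backs. In a unitary frame it is a universal polynomial in the entries of $\nabla\sigma$, their conjugates, and the entries of the curvature. The coefficients of this polynomial are fixed smooth functions of $\sigma$ that vanish for $|\sigma|\ge1$. For the tautological section over the total space of a bundle, this form represents the Thom class.
\end{theorem}

Let $\pi_1:X\times X\to X$ be the first projection. Fix a Hermitian metric $\omega$ on $X$, and let $\nabla$ be the pull-back of its Chern connection to $\pi_1^*TX$. Given holomorphic charts $\phi_j$ and a subordinate partition of unity $\chi_j$, define a section of $\pi_1^*TX$ near the diagonal $\Delta$ by
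\[
s(x,y)=\sum_j\chi_j(x)\,(d\phi_j)_x^{-1}\big(\phi_j(y)-\phi_j(x)\big).
\]
It is holomorphic in $y$. Hence in any holomorphic chart
\begin{equation}\label{eq:s}
s(x,y)=A(x,y)(y-x),
\end{equation}
where $A$ is a smooth complex matrix and $A(x,x)$ is the identity. For a small constant $\varepsilon>0$ the form $\Theta_0=\Theta(s/\varepsilon,\nabla)$, extended by zero, is Poincar\'e dual to $\Delta$. So, for closed currents $S,T$ of degree $2p$ and a closed form $\alpha$ of degree $2q-2p$,
\begin{equation}\label{eq:cup}
\int_X\{S\}\smallsmile\{T\}\smallsmile\{\alpha\}=\langle S\otimes T,\Theta_0\wedge\pi_1^*\alpha\rangle .
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

We may suppose that $q\ge p$ and $T\ne0$. In all three cases $\Lam$ is transversally quasiconformal. We restrict it to $\Sigma=\supp T$.

After shrinking and rescaling, we can fix finitely many flow boxes, with transversals $K_i$ and transverse measures $\mu_i$ for $T$, and open subsets $K_i'\subset K_i$, with the following properties. The maps $h_a$ are defined and uniformly bounded on $\D^q_2$, and satisfy \eqref{eq:qc} there. If
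\[
B_i(t)=\{(z,h_a(z)):z\in\D^q_t,\ a\in K_i'\},
\]
then the plaques of the $i$-th box cover a neighborhood of $\overline{B_i(1)}$ in $\Sigma$, and the sets $B_i(1/4)$ cover $\Sigma$.

Let $\delta>0$ be small. In this section $C$ denotes constants independent of $\delta$ and of the plaques. Derivatives are taken along the leaves, and $\beta=\ddb|z|^2$.

\subsection{A scale adapted to the measure}

\begin{lemma}\label{lem:scale}
There is a function $r:\Sigma\to(0,\infty)$, with $\sup r\to0$ as $\delta\to0$, such that $\psi=\log r^2$ is tame and
\begin{equation}\label{eq:qpsh}
|dr|\le C,\qquad \ddb\psi\ge-C\omega .
\end{equation}
Moreover, for each $a\in K_i'$ there are a point $b(a)\in K_i\setminus\{a\}$ and a set $N(a)\subset K_i$ with $\mu_i(N(a))\le\delta$ such that, on $L_a\cap B_i(1)$,
\begin{enumerate}
\item $C^{-1}r\le|h_{b(a)}-h_a|\le Cr$;
\item $|h_b-h_a|\le Cr$ if $b\in N(a)$, and $|h_b-h_a|\ge C^{-1}r$ if $b\notin N(a)$.
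\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\overline{K_i'}$ let $R_i(a)$ be the least radius of a closed ball centered at $a$ with $\mu_i$-mass at least $\delta$. The function $R_i$ is $1$-Lipschitz. It is positive because $\mu_i$ has no atoms. It tends to $0$ uniformly with $\delta$ because $\overline{K_i'}\subset\supp\mu_i$. Put
\[
N(a)=\{b\in K_i:|b-a|<R_i(a)\}.
\]
Every compact subset of $N(a)$ has mass less than $\delta$, so $\mu_i(N(a))\le\delta$. By minimality, the sphere $|b-a|=R_i(a)$ meets $K_i$. Let $b(a)$ be the lexicographically first point of the intersection; this is a Borel choice. On $B_i(1)$ define
\[
f_i(z,h_a(z))=h_{b(a)}(z)-h_a(z).
\]
This map is holomorphic on plaques. It is bounded away from $0$ for fixed $\delta$, and it tends to $0$ uniformly with $\delta$. By \eqref{eq:qc},
\begin{equation}\label{eq:inout}
|h_b-h_a|\le H|f_i|\ \text{ if }|b-a|\le R_i(a),\qquad |h_b-h_a|\ge H^{-1}|f_i|\ \text{ if }b\notin N(a).
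\end{equation}

For $x\in\Sigma$ and small $t$, let $m(x,t)$ be the transverse mass of the plaques that meet the closed ball of center $x$ and radius $t$ in $X$. By invariance of the measure, it does not depend on the box. For $x=(z,h_a(z))$, the distance from $x$ to $L_b$ is comparable to $|h_b(z)-h_a(z)|$. So \eqref{eq:inout} gives
\[
m\big(x,C^{-1}|f_i(x)|\big)<\delta\le m\big(x,C|f_i(x)|\big).
\]
Therefore $|f_i|\le C|f_j|$ on $B_i(1)\cap B_j(1)$.

We glue the functions $|f_i|$ as in \cite{Dem}. Choose smooth functions $\rho_i$ on $X$ with $\Sigma\cap\supp\rho_i\subset B_i(1/4)$ and $\sum\rho_i^2=1$ on $\Sigma$, and set
\[
r^2=\sum_i\rho_i^2|f_i|^2 .
\]
Then $r$ is comparable to $|f_i|$ on $B_i(1)$. This gives (1), (2) and the tameness of $\psi$. The maps $\rho_if_i$ have bounded derivatives, so $|dr|\le C$.

To bound $\ddb\psi$ at a point, we may multiply all the $f_i$ by the same non-vanishing germ of holomorphic function on the leaf. So we may assume that $r=1$ and $\sum\rho_i^2\langle df_i,f_i\rangle=0$ at the point. There $|f_i|\le C$ and $|dr^2|\le C$. On a unit vector $\xi$, the Levi form of $r^2$ is at least
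\[
\sum_i\big(\rho_i^2|df_i(\xi)|^2-C|\rho_i|\,|df_i(\xi)|-C\big),
\]
which is bounded below by a constant. Hence $\ddb\log r^2\ge-C\omega$.
\end{proof}

\subsection{Local result}
We need a relative form of the Chern--Levine--Nirenberg inequality.

\begin{lemma}\label{lem:CLN}
Let $u,v$ be smooth plurisubharmonic functions on $\D^q$ with $|u-v|\le A$, and let $t<t'\le1$. Then
\[
\int_{\D^q_t}(\beta+\ddb u)^q\le C(A,t,t',q)\int_{\D^q_{t'}}(\beta+\ddb v)^q .
\]
\end{lemma}

\begin{proof}
Write $\beta_u=\beta+\ddb u$ and $\beta_v=\beta+\ddb v$. For a cut-off function $\chi$ and $1\le k\le q$,
\[
\int\chi\,\beta_u^k\wedge\beta_v^{q-k}=\int\big(\chi\beta_v+(u-v)\ddb\chi\big)\wedge\beta_u^{k-1}\wedge\beta_v^{q-k}\le C\int_{\supp\chi}\beta_u^{k-1}\wedge\beta_v^{q-k+1},
\]
because $\pm\ddb\chi\le C\beta\le C\beta_v$. Apply this $q$ times on increasing polydiscs.
\end{proof}

Let $\kappa>0$ be a small constant, independent of $\delta$. Regard $r$ and $\psi$ as functions of the first variable on $\Sigma\times\Sigma$. On the leaves of $\Sigma\times\Sigma$ define
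\[
\sigma_1=\frac{s}{\kappa r},\qquad\nabla_1=\nabla+\tfrac12(\bar\del\psi-\del\psi),\qquad\Theta_1=\Theta(\sigma_1,\nabla_1).
\]
The connection $\nabla_1$ is unitary. Its curvature is that of $\nabla$ plus $\del\bar\del\psi$ times the identity, and
\begin{equation}\label{eq:nabla}
\nabla_1\sigma_1=\frac{\nabla s-s\,\del\psi}{\kappa r}.
\end{equation}
By \eqref{eq:qpsh} there is a constant $C_0$ such that, for $a\in K_i'$, the function $v_a(z)=\psi(z,h_a(z))+C_0|z|^2$ is plurisubharmonic on $\D^q$. Set
\[
\mathcal M_i(a)=\int_{\D^q_{1/2}}(\beta+\ddb v_a)^q .
\]

\begin{proposition}\label{prop:local}
Fix a smooth form $\alpha$ of degree $2q-2p$ on $X$. For $a\in K_i'$ and $b\in K_i$, the integral of $|\Theta_1\wedge\pi_1^*\alpha|$ over $(L_a\cap B_i(1/4))\times L_b$ is zero if $b\notin N(a)$, and is at most $C\mathcal M_i(a)$ if $b\in N(a)$.
\end{proposition}

\begin{proof}
Write $f=h_b-h_a$ and $v=v_a$. Use coordinates $(z,\zeta)$ on $L_a\times L_b$ given by $x=(z,h_a(z))$ and $y=(z+\zeta,h_b(z+\zeta))$. Then $y-x=(\zeta,f(z)+G(z,\zeta)\zeta)$ for a bounded holomorphic matrix $G$. By \eqref{eq:s}, in a unitary frame and near $\Delta$,
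\[
s=A_1(z,\zeta)\cdot(\zeta,f(z)),
\]
where $A_1$ and $A_1^{-1}$ are uniformly bounded in $\mathcal C^1$. So $|\zeta|+|f|\le C\kappa r$ on the support of $\Theta_1$. For $\kappa$ small, Lemma \ref{lem:scale}(2) gives the first assertion. We fix such a $\kappa$ and assume $b\in N(a)$.

Consider the vectors of $(1,0)$-forms
\[
\theta=\frac{d\zeta-\zeta\,\del\psi}{r},\qquad\eta=\frac{df-f\,\del\psi}{r},
\]
and the Hermitian forms
\[
\Omega'=\beta+\ddb v+\sum_{j=1}^pi\eta_j\wedge\bar\eta_j,\qquad\Omega=\Omega'+\sum_{j=1}^qi\theta_j\wedge\bar\theta_j .
\]
The form $\Omega$ is positive definite and $\Omega'$ involves only $z$. The forms $dz$, $\theta$, $\eta$ and $\ddb\psi$ have bounded norm with respect to $\Omega$. On the support of $\Theta_1$ the same holds for $d\zeta=r\theta+\zeta\,\del\psi$, because $|\zeta|\,|\del\psi|\le C|dr|\le C$. By \eqref{eq:nabla},
\[
\kappa\,\nabla_1\sigma_1=A_1\cdot(\theta,\eta)+(\nabla A_1)\cdot(\zeta/r,f/r).
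\]
Thus $\nabla_1\sigma_1$ and the curvature of $\nabla_1$ have bounded $\Omega$-norm on the support of $\Theta_1$. Theorem \ref{thm:MQ} now gives
\[
|\Theta_1\wedge\pi_1^*\alpha|\le C\,\Omega^{2q}=C'\,(\Omega')^q\wedge r^{-2q}(\ddb|\zeta|^2)^q .
\]
Integrating first over $|\zeta|\le Cr$, we bound our integral by $C\int_{\D^q_{1/4}}(\Omega')^q$.

Let $u=\log(e^v+|f|^2)$. We have
\[
\ddb u\ge(1+|f|^2e^{-v})^{-2}\Big(\ddb v+e^{-v}\sum_ji\,(df_j-f_j\del v)\wedge\overline{(df_j-f_j\del v)}\Big).
\]
To check this at a point, replace $(v,f)$ by $(v-2\operatorname{Re}g,e^{-g}f)$, with $g$ holomorphic, so that $v$ and $dv$ vanish at the point. It then follows from the Cauchy--Schwarz inequality.

Since $b\in N(a)$, we have $|f|^2\le Ce^v$ on all of $\D^q$. Hence $0\le u-v\le C$ and $\Omega'\le C(\beta+\ddb u)$ there. Lemma \ref{lem:CLN} finishes the proof.
\end{proof}

\subsection{Global result}

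\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\supp S\subset\Sigma$, and let $\nu_i$ be the transverse measures of $S$. We claim that
\begin{equation}\label{eq:mass}
\sum_i\int_{K_i'}\mathcal M_i(a)\,d\nu_i(a)\le C .
\end{equation}
In case (a), Lemma \ref{lem:scale}(1) shows that $v_a$ is within a bounded distance of $\log|h_{b(a)}-h_a|^2$. This function is pluriharmonic because the plaques are disjoint. In case (b), $v_a$ is within a bounded distance of the constant $\log|b(a)-a|^2$. In both cases Lemma \ref{lem:CLN} gives $\mathcal M_i(a)\le C$. In case (c), take $\omega$ K\"ahler and choose $C_1$, independent of $\delta$, with $C_1\omega+\ddb\psi\ge\omega$ on the leaves. The left side of \eqref{eq:mass} is then at most a constant times
\[
\langle S,(C_1\omega+\ddb\psi)^q\rangle=C_1^q\langle S,\omega^q\rangle,
\]
where we used \eqref{eq:stokes}. This proves the claim.

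For $t\in[0,1]$ put
\[
\sigma_t=\frac{s}{\varepsilon^{1-t}(\kappa r)^t},\qquad\nabla_t=\nabla+\tfrac t2(\bar\del\psi-\del\psi).
\]
Apply Theorem \ref{thm:MQ} on the product of a leaf of $\Sigma\times\Sigma$ with $[0,1]$, and integrate in $t$. We get $\Theta_1-\Theta_0=d\Xi$, where $\Xi$ is a tame form on $\Sigma\times\Sigma$ supported near $\Delta$. Let $\alpha$ be closed. By \eqref{eq:stokes} for the foliated cycle $S\otimes T$, we may replace $\Theta_0$ by $\Theta_1$ in \eqref{eq:cup}.

If $\delta$ is small, $x\in B_i(1/4)$ and $(x,y)\in\supp\Theta_1$, then $y$ lies on a plaque of the $i$-th box. Proposition \ref{prop:local} and \eqref{eq:mass} therefore give
\[
\Big|\int_X\{S\}\smallsmile\{T\}\smallsmile\{\alpha\}\Big|\le C\sum_i\int_{K_i'}\mu_i(N(a))\,\mathcal M_i(a)\,d\nu_i(a)\le C\delta .
\]
Let $\delta\to0$. By Poincar\'e duality, $\{S\}\smallsmile\{T\}=0$.

In particular, every diffuse foliated cycle directed by $\Lam$ has square zero. For a general $S$, write $S=S_0+\sum c_j[N_j]$ as in \eqref{eq:decomp}. The cycles $S_0$, $T$ and $S_0+T$ are diffuse, so $\{S_0\}\smallsmile\{T\}=0$. Each $N_j$ is either contained in $\supp T$ or disjoint from it, and in both cases $\{N_j\}\smallsmile\{T\}=0$.
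\end{proof}

\section{A counterexample in higher codimension}\label{sec:example}

Let $M=\D/\Gamma$ be the compact curve of genus three defined by
\[
y^2=(x^2-1)(x^2-4)(x^2-9)(x^2-16).
\]
Give $\pr^2$ homogeneous coordinates $[e:s:w]$, and put $\C^2=\{w\ne0\}$ and $o=[1:0:0]$.

Call a family of holomorphic maps from $\D$ to a Hermitian manifold \emph{thin} if it is a countable union of compact families, each with the following property for some $c>0$: for the uniform distance on any compact subset of $\D$, it can be covered by $O(2^k)$ sets of diameter $O(e^{-ck^2})$ as $k\to\infty$. Let $\phi_1,\dots,\phi_4$ range over a thin family and $z,z'$ over $\D$. Covering compact subsets of $\D$ by discs of radius $e^{-ck^2}$ gives the following bounds on Hausdorff dimension:
\begin{equation}\label{eq:dim}
\dim_H\{(\phi_1(z),\phi_2(z))\}\le2,\qquad\dim_H\{(\phi_1(z),\phi_2(z'),\phi_3(z),\phi_4(z'))\}\le4 .
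\end{equation}

The building block is a lamination by curves in $M\times\pr^2$ that meets $M\times\{w=0\}$ only along a compact leaf.

\begin{proposition}\label{prop:block}
There is a compact, thin, $\Gamma$-invariant family $\K$ of holomorphic maps $\D\to\pr^2$, with pairwise disjoint graphs, such that:
\begin{enumerate}
\item $\K$ contains the constant map $o$, and its other members are non-constant maps into $\C^2$;
\item $\K$ carries a $\Gamma$-invariant probability measure without atoms.
\end{enumerate}
\end{proposition}

Its leaves are modelled on trees, as in the Ghys--Kenyon lamination \cite{Gh}, and are limits of compact curves, as in \cite{FSW}. We obtain injectivity from dimension bounds by the generic projection argument of Ma\~n\'e \cite{Ma}.

\subsection{Trees of spheres}
Consider the following four slits in the $x$-sphere:
\[
I_0=[-1,1],\qquad I_\pm=\pm[2,3],\qquad I_\infty=\{x\in\R:|x|\ge4\}\cup\{\infty\}.
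\]
We define branched covers $x:P_k\to\pr^1$ for $k\ge0$. Take copies $S_0,\dots,S_{2k^2+1}$ of $\pr^1$, called sheets; the last one is the \emph{top sheet}. Glue $S_j$ crosswise to $S_{j+1}$, along $I_0$ if $j$ is even and along $I_\infty$ if $j$ is odd. If $k\ge1$, take also two copies of $P_{k-1}$ and glue their top sheets to $S_0$, one along $I_+$ and the other along $I_-$. The gluing pattern is a tree, so $P_k$ is a Riemann sphere. Its number of sheets is
\[
\sum_{j\le k}2^{k-j}(2j^2+2)\le2^{k+4}.
\]

The map $x\mapsto-x$ lifts to an involution $\iota_k$ of $P_k$, which preserves each $S_j$ and exchanges the two copies of $P_{k-1}$ by means of $\iota_{k-1}$. Its fixed points are the points $x=\infty$ of $S_0$ and of the top sheet. Let $E_k$ be the closed connected set formed by $S_0$ and the two copies of $P_{k-1}$. Let $U_k$ be the complement of the closed top sheet. Choose a coordinate $\zeta_k$ on $P_k$ equal to $0$ at the fixed point in $S_0$ and to $\infty$ at the other one, with $\max_{E_k}|\zeta_k|=1$. Then $\iota_k$ is $\zeta_k\mapsto-\zeta_k$.

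For $k\ge1$ the annulus $U_k\setminus E_k$ contains $2k^2$ disjoint essential annuli isomorphic to $\pr^1\setminus(I_0\cup I_\infty)$. Its modulus is thus at least a constant times $k^2$. By Teichm\"uller's theorem \cite[Ch.~II, \S\S1--2]{LV}, if an annulus isomorphic to $\{1<|z|<R\}$ separates $\{0,z_1\}$ from $\{z_2,\infty\}$, then $R\le16(1+|z_2/z_1|)$. Hence there is $c>0$ such that, for $k$ large,
\begin{equation}\label{eq:big}
U_k\supset\{|\zeta_k|<e^{2ck^2}\}.
\end{equation}
Put $\varepsilon_k=e^{-ck^2}$ and $V_k=\{|\zeta_k|\le3\}$. From now on all indices are at least a large number $k_0$. In particular, $V_k\subset U_k$ and $\sum_{j\ge k}\varepsilon_j\le2\varepsilon_k\le1/4$.

The construction provides two holomorphic embeddings $e_\pm:U_k\to E_{k+1}$ that commute with $x$. Their images are disjoint and avoid $\zeta_{k+1}=0$, and $\iota_{k+1}e_+=e_-\iota_k$. A \emph{copy} in $P_\ell$ of a subset of $U_k$ is its image under a composition of $\ell-k$ such embeddings.

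Let $\widehat P_k$ be the normalization of the fiber product $P_k\times_{\pr^1}M$. The cover $P_k\to\pr^1$ has only simple ramification, located over branch points of $M\to\pr^1$. So $\widehat P_k\to M$ is unramified, of degree at most $2^{k+4}$. The double cover $\widehat P_k\to P_k$ is branched along the set $D_k$ of endpoints of those slits, in all the sheets, which were not used for gluing. The preimage $\widehat E_k$ of $E_k$ is connected, because $E_k$ contains such points. The maps $e_\pm$ lift to maps $\hat e_\pm$ over the identity of $M$.

\subsection{The limit space}
A \emph{thread} is a sequence $\tau=(\tau_j)_{j\ge k}$ with $\tau_j\in\widehat E_j$ and $\tau_{j+1}\in\{\hat e_+(\tau_j),\hat e_-(\tau_j)\}$. We identify threads that eventually agree. The threads defined from the index $k$ on form a compact space $Y_k\simeq\widehat E_k\times\{+,-\}^{\mathbb N}$. We have $Y_k\subset Y_{k+1}$, and $Y=\bigcup Y_k$ projects to $M$.

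A path in $P_k$ from $E_k$ to the top sheet crosses $2k^2$ sheets from one slit to another. So, given $\rho>0$, for $k$ large every path of length at most $\rho$ in $M$, when lifted from a point of $\widehat E_k$, stays over $U_k$. The maps $\hat e_\pm$ send such lifts to lifts. Hence threads can be transported along paths in $M$, and:
\begin{itemize}
\item[($*$)] For $k\ge k(\rho)$, transport along a path of length at most $\rho$ sends threads of $Y_k$ to threads of $Y_{k+1}$. It moves $\tau_{k+1}$ by path lifting and does not change the subsequent signs.
\end{itemize}
Transport is reversible and depends only on the homotopy class of the path.

Let $A$ be the fiber of $Y$ over the image of $0\in\D$, and $A_k=A\cap Y_k$. Each $a\in A$ defines by transport a map $\tilde a:\D\to Y$. The group $\Gamma$ acts on $A$ by composition with these maps. If $a\ne b$, then $\tilde a(z)\neq\tilde b(z)$ for all $z$.

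A \emph{cylinder of level $k$} is the set of $a\in A_k$ with a prescribed entry $a_k$. There are at most $2^{k+4}$ of them, and each is the union of two cylinders of level $k+1$. Giving each of them the mass $2^{-k}$ defines a non-zero measure $\mu$ on $A$, without atoms and of total mass at most $16$. By ($*$), for $k$ large a given element of $\Gamma$ sends each cylinder of level $k+1$ contained in $A_k$ onto a cylinder of level $k+1$, preserving the subsequent signs. So $\mu$ is $\Gamma$-invariant.

\subsection{Holomorphic functions on the limit space}
Let $(Z_k)_{k\ge m}$ be effective divisors in the planes $P_k\setminus\{\zeta_k=\infty\}$. Call the sequence \emph{admissible} if $Z_k$ is $\iota_k$-invariant, $\deg Z_k\le2^{k+7}$, the parity of $\deg Z_k$ is constant, and $e_\pm^*Z_{k+1}=Z_k$ on $U_k$.

\begin{lemma}\label{lem:products}
If $k_0$ is large enough, then for every admissible sequence there are polynomials $\varphi_k(\zeta_k)$ with zero divisors $Z_k$ such that
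\begin{equation}\label{eq:ratio}
\Big|\frac{\varphi_{k+1}\circ e_\pm}{\varphi_k}-1\Big|\le\varepsilon_k\quad\text{on }V_k .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:big}, $g=\zeta_{k+1}\circ e_+$ is univalent on the disc $|\zeta|<R=e^{2ck^2}$. The quotient $\varphi_{k+1}\circ e_+/\varphi_k$ has no zeros or poles there. We normalize $\varphi_{k+1}$ so that the quotient equals $1$ at $0$. Up to a constant, it is a product of $O(2^k)$ factors of the following three types:
\[
\frac{g(\zeta)-g(\xi)}{\zeta-\xi},\quad|\xi|\le\frac R2;\qquad
g(\zeta)-\lambda,\quad\lambda\notin g\big(\overline{\D}_{R/2}\big);\qquad
\frac1{\zeta-\xi},\quad|\xi|>\frac R2 .
\]
On $|\zeta|\le R/4$ each factor has logarithmic derivative $O(1/R)$, with an absolute constant. For the first type this follows, after rescaling, from the compactness of the family of normalized univalent functions. The other factors are univalent and omit $0$ on $|\zeta|<R/2$, so Koebe's one-quarter theorem applies. Thus the logarithm of the quotient is $O(2^k/R)$ on $V_k$, which gives \eqref{eq:ratio} for $e_+$.

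The polynomials are all even or all odd, and $e_-=\iota_{k+1}e_+\iota_k$. So the estimate for $e_-$ follows.
\end{proof}

By \eqref{eq:ratio}, the limit $\varphi(\tau)=\lim\varphi_k(\tau_k)$ exists for every thread. For $\tau\in Y_k$ and $k\ge m$,
\begin{equation}\label{eq:limit}
\varphi(\tau)=\varphi_k(\tau_k)\,(1+O(\varepsilon_k)),
\end{equation}
where the last factor has modulus between $1/2$ and $2$. The function $\varphi$ is continuous on each $Y_k$, and by ($*$) each $\varphi\circ\tilde a$ is holomorphic. We use three instances of this construction.

\begin{enumerate}
\item[(i)] Start from $\zeta_{k_0}^2$ and put $Z_{k+1}=e_+Z_k+e_-Z_k$. Denote the polynomials by $f_k$ and the limit by $f$. We have $\deg f_k=2^{k-k_0+1}$.
\item[(ii)] Start at any index $m$ from $\zeta_m(\zeta_m^2-\xi^2)$, where $|\xi|\le1$, and put $Z_{k+1}=e_+Z_k+e_-Z_k+[0]$. All these polynomials are odd.
\item[(iii)] Take $Z_k=D_k$. The resulting even polynomials have square roots $\eta_k$ on $\widehat P_k$, and we claim that these converge too. Lift $\iota_k$ to $\widehat P_k$ using the automorphism $(x,y)\mapsto(-x,y)$ of $M$. The lift fixes the two points over $\zeta_k=0$, where $\eta_k\ne0$, so it preserves $\eta_k$. Since $\widehat E_k$ is connected, we can choose the signs of the $\eta_k$ inductively so that $|\eta_{k+1}\circ\hat e_+/\eta_k-1|\le\varepsilon_k$ on $\widehat E_k$. By symmetry the same holds for $\hat e_-$. We obtain a limit $\eta$ satisfying \eqref{eq:limit}.
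\end{enumerate}

\begin{lemma}\label{lem:separate}
The functions of type \textup{(ii)} and the function $\eta$ separate the points of $Y$.
\end{lemma}

\begin{proof}
Let $\tau\ne\tau'$. Choose $m$ with $\tau,\tau'\in Y_{m-1}$ and $\tau_m\ne\tau'_m$. For $k\ge m$ we have $\tau_k\ne\tau_k'$, and the numbers $\xi_k=\zeta_k(\tau_k)$ and $\xi'_k=\zeta_k(\tau'_k)$ are non-zero. We use \eqref{eq:limit} in each of the following cases.

If $\xi'_k\neq\pm\xi_k$ for some $k\ge m$, the function of type (ii) starting from $\zeta_k(\zeta_k^2-\xi_k^2)$ vanishes at $\tau$ but not at $\tau'$. If $\xi_k'=-\xi_k$ for infinitely many $k$, the function starting from $\zeta_m^3$ takes opposite non-zero values at $\tau$ and $\tau'$. In the remaining case, for large $k$ the points $\tau_k$ and $\tau_k'$ are the two distinct preimages of one point of $P_k$. Then $\eta(\tau')=-\eta(\tau)\neq0$.
\end{proof}

\begin{lemma}\label{lem:growth}
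We have $\inf_{Y\setminus Y_k}|f|\to\infty$ as $k\to\infty$. With $N=2^{k_0+6}$, each of the limit functions $\varphi$ above satisfies, for some constant $C_\varphi$,
\begin{equation}\label{eq:growth}
|\varphi(\tau)|\le C_\varphi(1+|f(\tau)|)^N,\qquad|\varphi(\tau)-\varphi(\tau')|\le C_\varphi\,\varepsilon_k(1+|f(\tau)|)^N .
\end{equation}
The first inequality holds on $Y$, and the second whenever $\tau,\tau'\in Y_k$ and $\tau_k=\tau_k'$.
\end{lemma}

\begin{proof}
Let $\lambda_k=\min_{\del V_k}|f_k|>0$. For $\ell>k$, all zeros of $f_\ell$ are interior to the copies of $V_k$, and $|f_\ell|\ge\lambda_k/2$ on the boundaries of these copies by \eqref{eq:ratio}. The maximum principle for $1/f_\ell$ gives
\begin{equation}\label{eq:lower}
|f_\ell|\ge\lambda_k/2\quad\text{outside the copies of }V_k .
\end{equation}
In particular, $|f_{k+1}|\ge\lambda_k/2$ on $|\zeta_{k+1}|>1$. Since $\deg f_{k+1}\ge2$, the Schwarz lemma at infinity gives $\lambda_{k+1}\ge9\lambda_k/2$. So $\lambda_k\to\infty$. The entries of a thread outside $Y_{k+1}$ lie over no copy of $V_k$, so the first assertion follows from \eqref{eq:lower}.

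Let $(\varphi_\ell)_{\ell\ge m}$ be given by Lemma \ref{lem:products}. On the copies of $V_m$, the $\varphi_\ell$ are bounded independently of $\ell$. Outside these copies $\varphi_\ell/f_\ell^N$ is holomorphic, including at infinity, because $\deg\varphi_\ell\le N\deg f_\ell$. By \eqref{eq:lower} and the maximum principle, it is bounded there independently of $\ell$. This proves the first inequality, and we get it for $\eta$ by taking square roots. The second follows from the first and \eqref{eq:limit} when $k\ge m$. For the finitely many $k<m$ it holds because $\varphi$ is bounded on $Y_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Each $Y_k\times Y_k$ is second countable. So countably many of the functions in Lemma \ref{lem:separate}, say $\varphi^{(1)},\varphi^{(2)},\dots$, already separate the points of $Y$. Rescale them so that $C_{\varphi^{(j)}}\le2^{-j}$. For $t_j,t_j'\in\D$ put
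\[
F=f^{N+1}+\sum_jt_j\varphi^{(j)},\qquad G=\sum_jt_j'\varphi^{(j)},\qquad\Phi_a=[F\circ\tilde a:G\circ\tilde a:1].
\]
The maps $\Phi_a$ are holomorphic by \eqref{eq:growth}. Let $\K=\{\Phi_a:a\in A\}\cup\{o\}$. This family is $\Gamma$-invariant.

Fix $m$ and a compact subset of $\D$. If $a,b\in A_m$ lie in the same cylinder of large level $k$, then ($*$) and \eqref{eq:growth} show that $\Phi_a$ and $\Phi_b$ differ by $O(\varepsilon_k)$ on the compact set. So $a\mapsto\Phi_a$ is continuous on the compact space $A_m$, and $\K$ is thin.

If a sequence of points $a$ leaves every $A_m$, then by ($*$) and Lemma \ref{lem:growth} we have $|f\circ\tilde a|\to\infty$ locally uniformly. Hence $\Phi_a\to o$, by \eqref{eq:growth}. So $\K$ is compact.

Since $\widehat E_k$ is path connected, any $a\in A_k$ can be transported to a thread whose $k$-th entry lies over $\zeta_k=0$. Such a thread is not in $Y_{k-1}$. As $k$ can be taken arbitrarily large, $F\circ\tilde a$ is unbounded. This proves (1).

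Now choose the $t_j,t_j'$ independently and uniformly in $\D$. Fix $j$ and all the coefficients other than $t_j,t_j'$. Write $F=F_0+t_j\varphi^{(j)}$ and $G=G_0+t_j'\varphi^{(j)}$. Suppose that $\varphi^{(j)}$ separates $\tau=\tilde a(z)$ from $\tau'=\tilde b(z)$, but that $\Phi_a(z)=\Phi_b(z)$. Then
\[
(t_j,t_j')=-\frac{\big(F_0(\tau)-F_0(\tau'),\,G_0(\tau)-G_0(\tau')\big)}{\varphi^{(j)}(\tau)-\varphi^{(j)}(\tau')}.
\]
The family of maps $(F_0,G_0,\varphi^{(j)})\circ\tilde a$ is thin, by the argument above. By \eqref{eq:dim}, as $a,b,z$ vary the right side ranges over a subset of $\C^2$ of Hausdorff dimension at most $2$, hence of measure zero. Apply Fubini's theorem and take the union over $j$. For almost all coefficients, $\Phi_a(z)\ne\Phi_b(z)$ for all $a\ne b$ and all $z$.

For such coefficients the graphs are disjoint and $a\mapsto\Phi_a$ is injective. The normalized image of $\mu$ gives (2).
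\end{proof}

\subsection{Two laminations with one common leaf}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $W\subset\pr^2$ be the union of the images of the maps in $\K$. It is compact, and $W\cap\{w=0\}=\{o\}$. On $\pr^2\times\pr^2$, with coordinates $([e:s:w],[e':s':w'])$, consider
\[
v=c_0ww'+c_1ew'+c_2sw'+c_3we'+c_4ws',\qquad c_1c_3\ne0 .
\]
On $\C^2\times\C^2$ this is a general affine function. Take also bihomogeneous polynomials $g_1,g_2$ of bidegree $(1,1)$ and $g_0$ of bidegree $(2,2)$, with $g_0(o,o)\ne0$. Define a rational map to $\pr^3$ by
\[
\Psi=[X_0:X_1:X_2:X_3]=\big[\,g_0:(ww')^2+vg_1:v^2:vg_2\,\big].
\]
The only point of $W\times W$ where $v=ww'=0$ is $(o,o)$. Therefore $\Psi$ is holomorphic near $W\times W$, and $(o,o)$ is the only point of $W\times W$ sent to $O=[1:0:0:0]$.

\emph{Step 1: choice of $\Psi$.} Let $\mathcal P$ be the set of pairs of distinct points of the form
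\[
P=(\phi_1(z),\phi_2(z')),\qquad Q=(\phi_3(z),\phi_4(z')),\qquad\phi_j\in\K,\quad z,z'\in\D .
\]
It is $\sigma$-compact, and $\dim_H\mathcal P\le4$ by \eqref{eq:dim}. We claim that, for almost all $(v,g_0,g_1,g_2)$, we have $\Psi(P)\ne\Psi(Q)$ for every $(P,Q)\in\mathcal P$.

We use the following principle. Suppose that three independent complex affine equations on the parameters depend smoothly on $(P,Q)$. Then the parameters that solve them for some $(P,Q)\in\mathcal P$ form a null set. Indeed, locally in $(P,Q)$ we can solve for three of the parameters. When the others are fixed, the solutions form a subset of $\C^3$ of dimension at most $4<6$, and Fubini's theorem applies.

If $P$ or $Q$ is $(o,o)$, or if $v$ vanishes at exactly one of them, their images differ. Two cases remain.

Fix $v$ and consider the pairs with $v(P)v(Q)\ne0$. Then $\Psi(P)=\Psi(Q)$ means that each of
\[
g_0/v^2,\qquad(ww'/v)^2+g_1/v,\qquad g_2/v
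\]
takes the same value at $P$ and $Q$. These are affine equations on $g_0$, $g_1$ and $g_2$ respectively. Their linear parts are non-zero, since in each bidegree some polynomial vanishes at $P$ but not at $Q$. So the principle applies.

Finally, suppose that $v(P)=v(Q)=0$ and that neither point is $(o,o)$. Then $P,Q\in\C^2\times\C^2$. Setting $w=w'=1$, a coincidence requires $v(P)=0$, $v(Q)=0$ and $g_0(P)=g_0(Q)$. These are three independent linear equations on $(v,g_0)$, and the principle applies again. The claim is proved, and we fix such a $\Psi$.

\emph{Step 2: the lamination.} Let $J[e:s:w]=[e:s:0:w]$. Consider two families of maps $\D^3\to\pr^3$:
\[
\mathcal F_1=\{J(\phi(z_1)):\phi\in\K\},\qquad\mathcal F_2=\{\Psi(\phi(z_2),\phi'(z_3)):\phi,\phi'\in\K\}.
\]
Both are compact and $\Gamma^3$-invariant. Within each family, distinct parameters give disjoint graphs; for $\mathcal F_2$ this is Step 1. Both families contain the constant map $O$.

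Every other member of $\mathcal F_1$ takes its values in $\{X_2=0,\ X_3\ne0\}$. No member of $\mathcal F_2$ meets this set, because $v^2=0$ implies $vg_2=0$. So the distinct members of $\mathcal F_1\cup\mathcal F_2$ have disjoint graphs.

By Example \ref{ex:susp}, we obtain an embedded lamination of dimension $3$ in $X=M^3\times\pr^3$. The measure on $\K$ and its square define diffuse foliated cycles $T_1$ and $T_2$, carried by $\mathcal F_1$ and $\mathcal F_2$. Put $T=T_1+T_2$.

\emph{Step 3: the self-intersection.} The current $T_1$ is the pull-back of a closed current $T_1'$ of degree $6$ on $M\times\pr^3$. Similarly, $T_2$ is the pull-back of a closed current $T_2'$ of degree $6$ on $M^2\times\pr^3$. These two manifolds have real dimension less than $12$, so $\{T_1\}^2=\{T_2\}^2=0$. Integration along the fibers of $X\to\pr^3$ shows that $\int_X\{T_1\}\smallsmile\{T_2\}$ is the product of the degrees of the direct images of $T_1'$ and $T_2'$ in $\pr^3$.

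Let $T_\K$ be the foliated cycle defined by $\K$ in $M\times\pr^2$. Let $\omega$ denote Fubini--Study forms in the hyperplane class, and put $d=\langle T_\K,\omega\rangle$. Almost every map in $\K$ is non-constant, so $d>0$. The first degree is $d$, since $J$ is linear. Near $W\times W$, the form $\Psi^*\omega$ differs by an exact form from $2\omega_1+2\omega_2$, where $\omega_j$ comes from the $j$-th factor. So the second degree is
\[
\langle T_\K\otimes T_\K,(2\omega_1+2\omega_2)^2\rangle=8d^2 .
\]
We conclude that
\[
\int_X\{T\}\smallsmile\{T\}=16\,d^3>0 .
\]

For general $q\ge p\ge3$, replace $X$ by $X\times(\pr^2)^{p-3}\times(\pr^1)^{q-p}$. Multiply the lamination and $T$ by $\Lambda^{p-3}\times(\pr^1)^{q-p}$, where $\Lambda\subset\pr^2$ is a line. The new cycle is diffuse, and its square is non-zero by the K\"unneth formula.
\end{proof}

\section{Applications}\label{sec:appl}

Theorem \ref{thm:main} determines the square of every foliated cycle, diffuse or not.

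\begin{corollary}
Under any of the assumptions of Theorem \ref{thm:main}, a foliated cycle written as in \eqref{eq:decomp} satisfies $\{T\}^2=\sum_jc_j^2\{N_j\}^2$.
\end{corollary}

\begin{proof}
The products involving $\{T_0\}$ vanish by Theorem \ref{thm:main}, and distinct compact leaves are disjoint.
\end{proof}

The next statement extends the non-existence results of \cite[\S5.1]{K}, by the same cohomological argument.

\begin{corollary}\label{cor:hodge}
Let $\Lam$ be an embedded lamination of dimension $q$ and codimension $p\le q$ in a compact K\"ahler manifold $X$ with $h^{p,p}(X)=1$. Suppose that $p=1$ or that $\Lam$ is transversally quasiconformal. Then $\Lam$ has at most one compact leaf, and every non-zero foliated cycle directed by $\Lam$ is a multiple of the current of integration along that leaf.
\end{corollary}

\begin{proof}
Let $\omega$ be a K\"ahler form. The class of a non-zero positive closed $(p,p)$-current is a positive multiple of $\{\omega\}^p$. Since $2p\le n$, the product of two such classes is non-zero. This excludes two distinct compact leaves. By Theorem \ref{thm:main}, it also forces $T_0=0$ in \eqref{eq:decomp}.
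\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion is the case $X=\pr^n$, $p=1$ of Corollary \ref{cor:hodge}. A uniformly laminar current on $\pr^2$ is locally an average of disjoint holomorphic graphs. By Hurwitz's theorem, limits of these graphs are disjoint or equal. So the support of the current is an embedded lamination, and the current is a foliated cycle directed by it.
\end{proof}

\begin{corollary}
Let $X$ be a compact K\"ahler surface with $h^{1,1}(X)=1$, for instance $\pr^2$. If an embedded Riemann surface lamination in $X$ has no compact leaf, then all its leaves are covered by the disc.
\end{corollary}

\begin{proof}
A leaf covered by $\C$ yields a non-zero foliated cycle by Ahlfors' construction (see \cite{Gh} or \cite[Example 2.6]{K}). This contradicts Corollary \ref{cor:hodge}.
\end{proof}

\end{document}
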